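\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\rA}{\tilde{r}_{A}}

\begin{document}
\begin{titlepage}
\vspace*{10mm}
\begin{center}
{\Large \bf Viscous Cosmology and Thermodynamics of\\[2mm]
Apparent Horizon without Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{20mm}
\centerline{\bf Abstract}
\vspace{5mm}
The generalized second law at the cosmological apparent horizon is extended
from the FRW universe to solutions of the Einstein equations with no symmetry
and with an arbitrary dissipative fluid. We prove that every cosmological
marginal sphere with positive focusing lies on exactly one apparent horizon
whose cross-sections each obey the Clausius relation pointwise at a uniform
temperature. On this horizon the unified first law holds, and the total
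entropy increases whenever the effective temperature of the fluid is at least
that of the horizon. Thermal equilibrium is not assumed, and the constant in
the bound is optimal. We also obtain a condition for the second law on all
timelike apparent horizons, which is necessary and sufficient for a perfect
fluid, and we show that the law can fail on other apparent horizons however
hot the fluid is.
\end{titlepage}
\setcounter{page}{2}

\paragraph{Introduction:}
At the apparent horizon of a FRW universe the Friedmann equations take the
form of a first law of thermodynamics \cite{Hay98,CK,AC}. Akbar \cite{Akbar}
showed that this remains true in the presence of bulk viscosity. He also
derived the generalized second law for a perfect fluid kept at the horizon
temperature. The second law was later obtained for viscous fluids under the
same hypothesis \cite{SS,CL}. That hypothesis is very restrictive \cite{MP},
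and recent work treats the interior as an open system or gives it a
temperature of its own \cite{CCL,CCSS}. For radiation in a nearly de Sitter
universe, the law is known to depend on the radiation being hotter than the
horizon \cite{DD,BJ}. All of these results use the FRW symmetry.

Without symmetry, energy balance laws are known on trapping horizons
\cite{AK,Hay04,Cao} (see also \cite{APS,Torres}), and so is an area law
\cite{BE1}. Bousso and Engelhardt \cite{BE2} proposed a second law on a
different hypersurface, the Q-screen, whose definition involves the matter
entropy. For the apparent horizon itself there are two obstacles. The surface
gravity in the first law is in general not constant on a cross-section
\cite{Cao}, so there is no single temperature to compare with that of the
fluid. Moreover, infinitely many horizons pass through a given cross-section.
Selection rules have been proposed by Gourgoulhon and Jaramillo \cite{GJ} and
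by Senovilla \cite{Sen}. The latter work, which uses principal eigenfunctions
of the stability operator \cite{AMS}, is the closest to our construction.

This letter has two aims. The first is to show that uniformity of the
temperature is a well-posed evolution equation for the horizon, which removes
both obstacles (Theorem 1). The second is to establish the generalized second
law without symmetry or equilibrium, on this horizon (Theorem 2) and on all
timelike horizons (Theorem 3), and to show that some restriction on the
horizon is needed (Theorem 4).

Consider a smooth four-dimensional spacetime with
$G_{\mu\nu}=8\pi T_{\mu\nu}$, in Planck units, any cosmological constant being
included in $T_{\mu\nu}$. Let $\Sigma$ be an embedded spacelike topological
sphere, with outgoing and ingoing future null normals $\ell$ and $n$ scaled so
that $\ell\cdot n=-1$. Let $\theta_\ell,\theta_n$ be their expansions and
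$\sigma_{ij}$ the shear of $n$. We call $\Sigma$ a \emph{cosmological marginal
sphere} if
\begin{equation}\label{marg}
\theta_n=0,\qquad \theta_\ell>0,\qquad
F\equiv\sigma_{ij}\sigma^{ij}+8\pi T_{\mu\nu}n^\mu n^\nu>0 .
\end{equation}
Positivity of the focusing term $F$ follows from the strict null energy
condition. An \emph{apparent horizon} is a smooth family $\Sigma_v$ of such
spheres whose normal velocity
\begin{equation}
h=\alpha\ell+\beta n
\end{equation}
has $\alpha>0$. Every area element then grows, at the rate
$\alpha\theta_\ell$. The horizon is timelike where $\beta>0$.

We use two results of \cite{AMS}. First, the variation of $\theta_n$ along $h$
is $L\alpha-F\beta$, where
\begin{equation}\label{L}
L\alpha=\Delta\alpha-2\omega\cdot D\alpha+
\left(|\omega|^2-D\cdot\omega-K+8\pi T_{\mu\nu}\ell^\mu n^\nu\right)\alpha .
\end{equation}
Here $D$, $\Delta$ and $K$ are the connection, Laplacian and Gauss curvature
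of $\Sigma$, and $\omega_i=-\ell\cdot\nabla_i n$. On any apparent horizon,
therefore,
\begin{equation}\label{constraint}
F\beta=L\alpha .
\end{equation}
Second, $L$ has a real principal eigenvalue $\lambda$ whose eigenspace is
spanned by a positive function. The same is true of the adjoint $L^\dagger$,
with the same $\lambda$, and we denote its positive eigenfunction by $\psi$.
Pairing with $\psi$ shows that no other eigenvalue of $L$ has a positive
eigenfunction. A rescaling of the null normals only conjugates $L$, so
$\lambda$ depends on $\Sigma$ alone. (For black holes this eigenvalue has been
interpreted as a pressure \cite{Jar}.)

Write the area as $A=4\pi\rA^2$, and put $S_A=A/4$ and $V=4\pi\rA^3/3$. The
Hawking energy of $\Sigma$ is $E=\rA/2$, and
$\xi=\frac12\rA\theta_\ell\,n$ is the usual extension of the Kodama vector.
As in \cite{Hay04}, the heat flux through the horizon has a matter part and a
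gravitational part,
\begin{equation}\label{heat}
q=\beta\,T_{\mu\nu}\xi^\mu n^\nu
+\frac{\beta\rA\theta_\ell}{16\pi}\sigma_{ij}\sigma^{ij}
=\frac{\rA\theta_\ell}{16\pi}\,F\beta .
\end{equation}
We call the horizon \emph{isothermal} if the Clausius relation
$q=T_A\,\alpha\theta_\ell/4$ holds at every point, with $T_A$ constant on each
$\Sigma_v$. By (\ref{constraint}) this is equivalent to
\begin{equation}\label{iso}
L\alpha=\lambda\alpha,\qquad T_A=\frac{\rA\lambda}{4\pi}
\qquad\mbox{on every }\Sigma_v .
\end{equation}
Divide the first equation by $\alpha$ and integrate. The Gauss--Bonnet theorem
gives $\lambda A=8\pi WA-4\pi$, with the work density
\begin{equation}
W=\frac1A\oint\Big(T_{\mu\nu}\ell^\mu n^\nu
+\frac{|\omega-D\ln\alpha|^2}{8\pi}\Big).
\end{equation}
Multiplication by $d\rA/8\pi$ yields
\begin{equation}\label{first}
dE=-T_A\,dS_A+W\,dV .
\end{equation}
This is the balance law of \cite{Hay04}, now with a uniform temperature.

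Take for example an expanding FRW universe with effective pressure
$\tilde P=P-3\zeta H$, and suppose that
$\epsilon\equiv\dot{\tilde r}_A/H\rA=4\pi\rA^2(\rho+\tilde P)>0$. On the round
horizon, with $v=t$ and with $u\cdot\ell=u\cdot n$ for the fluid velocity $u$,
one has $\omega=0$ and
\begin{equation}\label{frw}
\theta_\ell=2\sqrt2H,\qquad \alpha=\frac{\epsilon}{\sqrt2},\qquad
T_A=\frac{1-\epsilon/2}{2\pi\rA},\qquad W=\frac{\rho-\tilde P}{2}.
\end{equation}
So the round horizon is isothermal, and (\ref{first}) reduces to the first law
of \cite{Akbar}, where the surface gravity is $\kappa=-2\pi T_A$.

\paragraph{Isothermal Horizon:}
On a single sphere, equation (\ref{iso}) just picks one of the directions
described in \cite{Sen}. The difficulty is to satisfy it on every sphere,
since $L$ depends on the unknown surface. The resulting evolution equation is
nonlinear and nonlocal, and it loses a derivative. We solve it in four steps.

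\emph{(i) Nearby marginal spheres.} Fix a cosmological marginal sphere
$\Sigma$. For a function $f$ on $\Sigma$, let $j^kf$ denote the point $x$
together with the derivatives of $f$ at $x$ of order at most $k$. The points
$\exp_x(f(x)\ell)$ form a cut of the null hypersurface generated by $\ell$.
From this cut send out the other family of orthogonal null geodesics, with
affine parameter $\tau$ and tangent $n$, where $n\cdot\ell=-1$ initially.
Their expansion is a smooth function of $(\tau,j^2f)$. At $\tau=0$, $f=0$ it
vanishes, and by the Raychaudhuri equation its $\tau$-derivative is $-F\ne0$.
It therefore has a unique small zero $\tau(j^2f)$, which is smooth in $j^2f$.
For $f$ small in $C^3$, these zeros form an embedded spacelike sphere
$\Sigma_f$ with $\theta_n=0$ and $F>0$.

Conversely, take a sphere with $\theta_n=0$ that is $C^4$-close to $\Sigma$.
Its $n$-rays meet the $\ell$-hypersurface transversally, in a cut to which
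they are orthogonal. It is therefore $\Sigma_f$ for a unique small $f$.

Now let $f$ depend on $v$. The $v$-derivative of the rays at fixed $\tau$ is a
Jacobi field $J$, and $J\cdot n$ is constant along each ray because all the
rays are null. Initially $J=(\partial_vf)\ell$. The velocity of $\Sigma_f$
differs from $J$ by a multiple of $n$, so
\begin{equation}\label{alphaf}
\alpha=\partial_vf .
\end{equation}
In particular, every smooth $\alpha>0$ on $\Sigma$ belongs to some apparent
horizon, for instance $f=v\alpha$.

The position of $\Sigma_f$ depends on $j^2f$, and its outgoing normal on
$j^3f$. Hence $\beta$ is linear in the derivatives of $\alpha$ of order at
most two, with coefficients smooth in $j^3f$. By (\ref{constraint}), the
coefficients of the operator $L_f$ of $\Sigma_f$ are smooth functions of
$j^3f$. Its leading coefficient $a^{ij}$ is the inverse induced metric, which
depends only on $j^2f$ because $\Sigma_f$ is a cut of a null hypersurface.
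After a relabelling of $v$, equation (\ref{iso}) becomes
\begin{equation}\label{flow}
\partial_vf=\alpha[f],
\end{equation}
where $\alpha[f]$ is the positive eigenfunction of $L_f$ with unit integral
over the fixed sphere $\Sigma$.

\emph{(ii) The eigenfunction.} In the rest of this section all derivatives and
integrals refer to the metric of $\Sigma$. Put $\Lambda=(1-\Delta)^{1/2}$ and
give the Sobolev space $H^m$ the product
$(\chi,\phi)_m=\oint\Lambda^m\chi\,\Lambda^m\phi$. For $m\ge6$ the map
\[
(f,\alpha,\lambda)\mapsto\Big((L_f-\lambda)\alpha,\ \oint\alpha-1\Big)
\]
is smooth from $H^m\times H^{m-1}\times\mathbb R$ to
$H^{m-3}\times\mathbb R$, as long as $f$ is small in $C^3$. At a smooth $f$
and its principal eigenpair, the derivative in $(\alpha,\lambda)$ is
\[
(\chi,\mu)\mapsto\Big((L_f-\lambda)\chi-\mu\alpha,\ \oint\chi\Big).
\]
This operator is Fredholm of index zero. For an element of its kernel, pairing
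with $\psi$ gives $\mu=0$, and then $\chi$ is a multiple of $\alpha$ with zero
integral. So the operator is invertible. By the implicit function theorem,
$f\mapsto(\alpha[f],\lambda[f])$ is smooth from $H^m$ to
$H^{m-1}\times\mathbb R$ near each such $f$.

Apply this at $f=0$ with $m=6$ and $m=20$, and let $\mathcal B$ be the set of
smooth $f$ with $\|f\|_{20}<c_0$. If $c_0$ is small, then on $\mathcal B$ we
have $\theta_\ell>0$, the jets $j^3f$ and $j^2\alpha[f]$ are bounded in
$C^{15}$, and
\begin{equation}\label{lip}
\|\alpha[f]-\alpha[\bar f]\|_5+|\lambda[f]-\lambda[\bar f]|
\le C\|f-\bar f\|_6 .
\end{equation}
The Moser inequalities \cite{Taylor} bound the $H^{m-3}$ norms of the
coefficients of $L_f$ by $C_m(1+\|f\|_m)$. Since $\alpha[f]$ is bounded in
$C^2$, the elliptic estimate for $L_f\alpha=\lambda\alpha$ then gives
\begin{equation}\label{tame}
\|\alpha[f]\|_{m-1}\le C_m(1+\|f\|_m),\qquad f\in\mathcal B,\quad m\ge20 .
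\end{equation}

\emph{(iii) Recovery of the lost derivative.} Let $f\in\mathcal B$, and let
$Q$ be a real scalar differential operator of order three with coefficients
bounded in $C^{15}$. We claim that, for smooth functions,
\begin{equation}\label{key}
L_f\chi+Q\phi=e\quad\Longrightarrow\quad
|(\chi,\phi)_6|\le C\|\phi\|_6\big(\|\phi\|_6+\|\chi\|_5+\|e\|_4\big).
\end{equation}
To see this put $M=1-D_ia^{ij}D_j$. This operator is symmetric, it has a
uniformly bounded inverse $H^0\to H^2$, and $L_f+M$ is of first order. The
equation in (\ref{key}) gives $M\Lambda^6\chi=Q\Lambda^6\phi+e'$, where
\[
e'=[M,\Lambda^6]\chi+[\Lambda^6,Q]\phi+\Lambda^6\big((L_f+M)\chi-e\big).
\]
The two commutators have orders at most seven and eight, so
$\|e'\|_{-2}\le C(\|\chi\|_5+\|\phi\|_6+\|e\|_4)$. Write $\Lambda^6\phi=Mw$,
so that $\|w\|_2\le C\|\phi\|_6$. Then
\[
(\chi,\phi)_6=(M\Lambda^6\chi,w)_0=(QMw,w)_0+(e',w)_0 .
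\]
The operator $QM$ is real, scalar and of order five. As this order is odd, its
symmetric part has order at most four. Two integrations by parts give
$|(QMw,w)_0|\le C\|w\|_2^2$, which proves (\ref{key}).

We use (\ref{key}) twice. For even $m\ge20$, apply $\Lambda^{m-6}$ to
$L_f\alpha=\lambda\alpha$. The result has the form in (\ref{key}), with
$\chi=\Lambda^{m-6}\alpha$, $\phi=\Lambda^{m-6}f$, and $Q$ the linearization
of $L_f\alpha$ in $f$ at fixed $\alpha$. The remainder $e$ consists of
chain-rule terms in which at most $m-6$ derivatives fall on
$(j^3f,j^2\alpha)$, and at most $m-7$ on any one factor. The Moser
inequalities give $\|e\|_4\le C_m(1+\|f\|_m+\|\alpha\|_{m-1})$. Together with
(\ref{tame}), this yields
\begin{equation}\label{energy}
|(\alpha[f],f)_m|\le C_m(1+\|f\|_m^2).
\end{equation}
Next, subtract the eigenvalue equations of $f,\bar f\in\mathcal B$. We have
$(L_f-L_{\bar f})\alpha[\bar f]=Q(f-\bar f)$, where $Q$ is now the
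linearization averaged over the segment from $\bar f$ to $f$. The remainder is
$e=\lambda[f]\alpha[f]-\lambda[\bar f]\alpha[\bar f]$. From (\ref{lip}) and
(\ref{key}),
\begin{equation}\label{diff}
|(\alpha[f]-\alpha[\bar f],f-\bar f)_6|\le C\|f-\bar f\|_6^2 .
\end{equation}

\emph{(iv) Existence, uniqueness and stability.} Let $J_N$ be the projection
onto the first $N$ eigenfunctions of $\Delta$. For smooth $f_0$ with
$\|f_0\|_{20}<c_0/2$, solve the ordinary differential equation
$\partial_vf_N=J_N\alpha[f_N]$ with $f_N(0)=J_Nf_0$. By (\ref{energy}),
\[
\big|\partial_v\|f_N\|_m^2\big|\le2C_m(1+\|f_N\|_m^2)
\]
while $f_N\in\mathcal B$. The case $m=20$ keeps $f_N$ in a strictly smaller
ball on an interval $|v|\le v_0$ independent of $N$ and $f_0$. The other cases
and (\ref{tame}) bound $f_N$ and $\partial_vf_N$ in every $H^m$ on that same
interval. By the Arzel\`a--Ascoli theorem a subsequence converges in every
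$H^m$, uniformly in $v$, and its limit solves (\ref{flow}). Smoothness in $v$
follows from the equation and step (ii). Uniqueness follows from (\ref{diff})
and Gronwall's inequality. By step (i), every isothermal horizon through
$\Sigma$ is locally of this form, so the local solutions join into a unique
maximal one.

Finally, let the metric depend smoothly on a parameter $b$. The zero $\tau$ of
step (i) persists for small $b$, even if $\Sigma$ is no longer marginal. The
operator $L_f$ is smooth in $b$, and all the bounds are uniform in $b$. When
solutions for $b$ and for $0$ are compared, (\ref{lip}) and the remainder $e$
each gain a term $O(b)$. Thus
\[
\big|\partial_v\|f^{(b)}-f^{(0)}\|_6^2\big|
\le C\big(\|f^{(b)}-f^{(0)}\|_6^2+b^2\big).
\]
Gronwall's inequality and interpolation show that the solutions converge
smoothly as $b\to0$ if their initial values do. A compact segment of a horizon
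is covered by finitely many such local intervals, to which we apply this in
succession. We have proved the following.

\begin{theorem}
Every cosmological marginal sphere is a cross-section of a maximal isothermal
horizon, which is unique up to relabelling of $v$. The first law
{\rm(\ref{first})} holds on it. Under a smooth deformation of the metric, each
compact segment of an isothermal horizon is the smooth limit of isothermal
horizons of the deformed metrics.
\end{theorem}

\paragraph{Generalized Second Law:}
In \cite{Akbar,SS} the matter entropy is obtained from a Gibbs relation at the
horizon temperature. We use instead the entropy current $s^\mu$ of the fluid.
We assume only that it is future timelike and that $\nabla_\mu s^\mu\ge0$.
Bulk viscosity, shear viscosity, heat conduction and mixtures are all allowed.
Let $\Sigma_v$ bound compact spacelike slices $B_v$ which advance with
non-negative lapse, and let $S_m$ be the entropy on $B_v$. Put
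$s_\ell=-s\cdot\ell>0$ and $s_n=-s\cdot n>0$. From now on a dot denotes
$d/dv$.

Let $\nu$ be the future unit normal of $B_v$ and $\hat r$ the outward unit
normal of its boundary, and scale $\ell,n=(\nu\pm\hat r)/\sqrt2$. The boundary
has lapse $(\alpha+\beta)/\sqrt2$ and outward velocity $(\alpha-\beta)/\sqrt2$.
The divergence theorem gives
\[
\dot S_m=\mathcal P-\oint\Big(\frac{\alpha-\beta}{\sqrt2}\,s\cdot\nu
+\frac{\alpha+\beta}{\sqrt2}\,s\cdot\hat r\Big)
=\mathcal P+\oint(\alpha s_\ell-\beta s_n).
\]
The production term $\mathcal P\ge0$ is the integral over $B_v$ of the lapse
times $\nabla_\mu s^\mu$. On any apparent horizon we thus have
\begin{equation}\label{balance}
\dot S_A+\dot S_m=\mathcal P+
\oint\Big[\alpha\Big(\frac{\theta_\ell}{4}+s_\ell\Big)-\beta s_n\Big].
\end{equation}
Define the effective temperature of the fluid as the ratio of the heat flux
(\ref{heat}) to the entropy flux $\beta s_n$,
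\begin{equation}\label{Tm}
T_m=\frac{\rA\theta_\ell F}{16\pi s_n}.
\end{equation}
It is a positive function on the sphere, independent of the choice of horizon.
On the isothermal horizon $\beta=\lambda\alpha/F$, and (\ref{balance}) becomes
the exact identity
\begin{equation}\label{gsl}
\dot S_A+\dot S_m=\mathcal P+\oint\alpha s_\ell
+\oint\frac{\alpha\theta_\ell}{4}\Big(1-\frac{T_A}{T_m}\Big).
\end{equation}

To relate $T_m$ to the ordinary temperature $T$, take a viscous fluid with
bulk stress $\Pi$ and shear stress $\pi_{\mu\nu}$,
\begin{equation}\label{visc}
T_{\mu\nu}=(\rho+P+\Pi)u_\mu u_\nu+(P+\Pi)g_{\mu\nu}+\pi_{\mu\nu},
\qquad s^\mu=su^\mu,\qquad 0<Ts\le\rho+P .
\end{equation}
The upper bound on $Ts$ holds at non-negative chemical potential in the
Navier--Stokes and Israel--Stewart \cite{IS} theories. Let $\|\pi\|$ be the
largest absolute eigenvalue of $\pi_{\mu\nu}$, and suppose that
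$|\Pi|+\|\pi\|\le\gamma(\rho+P)$ with $\gamma<1$. Then
$F\ge8\pi(1-\gamma)(\rho+P)(u\cdot n)^2$ and $s_n=s|u\cdot n|$. Hence
\begin{equation}\label{Tbound}
T_m\ge(1-\gamma)\,zT,\qquad z=-u\cdot\xi .
\end{equation}
Here $z$ is the Tolman redshift factor. In the FRW universe $z=H\rA$, which
equals one in the flat case. Equations (\ref{gsl}) and (\ref{Tbound}) give our
main result.

\begin{theorem}
On an isothermal horizon, $\dot S_A+\dot S_m>0$ at every cross-section on
which $T_m\ge T_A$. For the viscous fluid {\rm(\ref{visc})} it is enough that
$(1-\gamma)zT\ge T_A$.
\end{theorem}

No smallness of the inhomogeneity, or of the rate of evolution, is required.
As a special case, take a FRW solution with $H>0$, $\rho+\tilde P>0$ and
$T_m>T_A$ on a compact time interval. By Theorems 1 and 2, in every smooth
family of solutions through it, with or without symmetry, the nearby members
have a horizon on which the total entropy increases throughout that interval.

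For a perfect FRW fluid with $Ts=\rho+P$ one has $T_m=zT$. If $T_m=T_A$, only
the middle term of (\ref{gsl}) survives, and (\ref{frw}) gives
\[
T_A(\dot S_A+\dot S_m)=2\pi\rA^2\,\dot{\tilde r}_A(\rho+P).
\]
This is the second law of \cite{Akbar}. If $T$ is left free and the universe
is flat, the same equations give
\begin{equation}
\dot S_A+\dot S_m=\frac{2\pi\epsilon}{H}
\Big[1-\frac{1-\epsilon}{1-\epsilon/2}\,\frac{T_A}{T}\Big].
\end{equation}
Fix $0<c<1$ and consider radiation with a positive cosmological constant, at
the late time when $T=cT_A$. There $\epsilon\propto T^4/H^2=O(H^2)$, so the
bracket is negative if the cosmological constant is small. This is the
decrease noted in \cite{BJ}. It shows that the hypothesis of Theorem 2 cannot
be weakened to $T_m\ge cT_A$ for any $c<1$.

We now turn to horizons that need not be isothermal. By (\ref{constraint}) and
(\ref{balance}),
\begin{equation}\label{E}
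\dot S_A+\dot S_m=\mathcal P+\oint\alpha\,\mathcal E,\qquad
\mathcal E=\frac{\theta_\ell}{4}+s_\ell-L^\dagger\Big(\frac{s_n}{F}\Big).
\end{equation}
The horizon is timelike at $\Sigma$ exactly when $L\alpha>0$. Pairing with
$\psi$ shows that this requires $\lambda>0$, which we assume in this part.
Consider the following condition on $\Sigma$: for every $\eta>0$ there is a
smooth function $y$ with
\begin{equation}\label{crit}
y\ge\frac{s_n}{F},\qquad
L^\dagger y\le\frac{\theta_\ell}{4}+s_\ell+\eta .
\end{equation}
If it holds and $\beta>0$, then
$\oint\beta s_n\le\oint yL\alpha=\oint\alpha L^\dagger y$. Letting $\eta\to0$
gives $\oint\alpha\mathcal E\ge0$.

Suppose instead that (\ref{crit}) has no solution for some $\eta$. The pairs
$(y-s_n/F,\ \theta_\ell/4+s_\ell+\eta-L^\dagger y)$, with $y$ smooth, then form
an affine subspace of $C(\Sigma)^2$ which misses the open cone of pairs of
positive functions. By the Hahn--Banach theorem there are non-negative
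measures $\mu_1,\mu_2$, not both zero, with
\[
\langle\mu_1,y-s_n/F\rangle+
\langle\mu_2,\theta_\ell/4+s_\ell+\eta-L^\dagger y\rangle\le0
\]
for all smooth $y$. The part linear in $y$ must vanish, so $\mu_1=L\mu_2$ and
hence $\mu_2\ne0$. Setting $y=0$ gives
$\langle\mu_2,\mathcal E\rangle\le-\eta\mu_2(\Sigma)<0$. The heat semigroup
$e^{tL}$ smooths measures, preserves positivity and commutes with $L$. For
small $t>0$, the smooth function $\alpha=e^{tL}\mu_2$ therefore has
$\alpha\ge0$, $L\alpha\ge0$ and $\oint\alpha\mathcal E<0$. Adding a small
multiple of the principal eigenfunction makes the first two inequalities
strict. By (\ref{alphaf}), this $\alpha$ belongs to a timelike horizon.

A convenient choice in (\ref{crit}) is $y=\psi\max(s_n/F\psi)$, for which
$L^\dagger y=\lambda y$. By (\ref{iso}) and (\ref{Tm}), it satisfies
$\lambda y\le\theta_\ell/4$ provided
\begin{equation}\label{hot}
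\min_\Sigma T_m\ \ge\ T_A\,
\frac{\max_\Sigma(\theta_\ell/\psi)}{\min_\Sigma(\theta_\ell/\psi)} .
\end{equation}
The ratio on the right equals one on a round FRW sphere. We have obtained the
following.

\begin{theorem}
Let $\Sigma$ be a cosmological marginal sphere with $\lambda>0$. The
inequality $\dot S_A+\dot S_m\ge\mathcal P$ holds at $\Sigma$ on every
timelike apparent horizon through it if and only if {\rm(\ref{crit})} is
solvable for every $\eta>0$. This condition is therefore sufficient for the
generalized second law, and for a perfect fluid it is also necessary. It is
implied by {\rm(\ref{hot})}.
\end{theorem}

\paragraph{Violation of the Second Law:}
One might expect a hot enough fluid to obey the law on every apparent horizon.
To test this take a perfect fluid, so that $\mathcal P=0$. If $\mathcal E<0$
at one point of a sphere, then a positive $\alpha$ concentrated near that
point gives a horizon on which the total entropy decreases. We construct such
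spheres among the $\Sigma_f$.

Put $Y=s_n/F$. On $\Sigma_f$ the function $Y$ and the induced metric depend on
$j^2f$, and the other coefficients of $L_f$ on $j^3f$. Thus $\theta_\ell$ and
$\mathcal E$ are affine in the fourth derivatives of $f$, with coefficients
smooth in $j^3f$. We find these coefficients at $f=0$ by linearizing, and we
write $\simeq$ for equality of the terms with the most derivatives of $f$.

To first order the displacement of the sphere is $f\ell+\tau n$, with
$\tau=Lf/F\simeq\Delta f/F$. The variation formula with $\ell$ and $n$
interchanged gives $\delta\theta_\ell\simeq\Delta\tau$. The displacement
$f\ell$ changes the second fundamental form of $n$ by $D_iD_jf$ at leading
order. Therefore
\[
\delta Y\simeq-\frac{2s_n}{F^2}\,\sigma^{ij}D_iD_jf+Y'\tau ,
\]
where $Y'$ is the derivative of $Y$ along the $n$-rays of $\Sigma$. Third
derivatives of $f$ enter $\omega_i=-\ell\cdot\nabla_in$ only through
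$\delta\ell\simeq D\tau$, so $\delta\omega_i\simeq-\sigma_{ij}D^j\tau$. Also
\[
L^\dagger Y=\Delta Y+2\omega\cdot DY+(2D\cdot\omega+L1)\,Y,
\]
and $L1$ depends only on $j^3f$. Collecting terms, we get
\begin{equation}\label{symbol}
\delta\theta_\ell\simeq\frac{\Delta^2f}{F},\qquad
\delta\mathcal E\simeq\Big(\frac14-Y'\Big)\frac{\Delta^2f}{F}
+\frac{4s_n}{F^2}\,\sigma^{ij}D_iD_j\Delta f .
\end{equation}

We may assume that $\sigma_{ij}\ne0$ at some point $p$. Otherwise we first
replace $\Sigma$ by $\Sigma_f$, taking for $f$ a small multiple of a function
that vanishes at $p$ with its gradient and has a non-zero trace-free Hessian
there. Choose normal coordinates at $p$ in which
$\sigma_{ij}(p)={\rm diag}(\sigma_0,-\sigma_0)$ with $\sigma_0>0$. The two
operators in (\ref{symbol}) are then not proportional, and we can use a
logarithmic cutoff, a device familiar from the failure of elliptic estimates
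in the supremum norm \cite{LM}. Let $\varphi$ be smooth, equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\begin{equation}
f_N=-C\,(x_1^4-x_2^4)\,\varphi\big(-N^{-1}\ln|x|\big).
\end{equation}
This function is smooth and supported in $|x|\le e^{-N}$. As $N\to\infty$ at
fixed $C$, it tends to zero in $C^3$ and stays bounded in $C^4$. The quartic
is biharmonic, and each fourth-order term with a derivative on $\varphi$ is
$O(1/N)$. So $\Delta^2f_N\to0$ uniformly, and $\theta_\ell$ on $\Sigma_{f_N}$
converges uniformly to its value on $\Sigma$. In particular (\ref{marg}) holds
for large $N$. At $p$, however, (\ref{symbol}) gives
\begin{equation}
\mathcal E[f_N]=\mathcal E[0]-\frac{192\,C\sigma_0s_n}{F^2},
\end{equation}
which is negative if $C$ was chosen large enough.

It remains to check that the temperatures hardly change. The function $T_m$
converges uniformly by (\ref{Tm}). Pairing with $\psi[f_N]$ shows that
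$\lambda[f_N]$ is a weighted average of $L_{f_N}\alpha[0]/\alpha[0]$, which
tends uniformly to $\lambda[0]$. So $T_A$ converges. The coefficients of
$L^\dagger_{f_N}$ are uniformly bounded, and the leading ones are bounded in
$C^1$. The functions $\psi[f_N]$, normalized in $L^2$, are therefore bounded
in $H^2$ and precompact in $C(\Sigma)$. Every limit is a non-negative weak
solution of $L^\dagger\psi=\lambda\psi$ on $\Sigma$, so $\psi[f_N]$ converges
uniformly to $\psi[0]$. This proves our last result.

\begin{theorem}
Let $\Sigma$ be a cosmological marginal sphere in a perfect fluid solution,
for instance a round sphere of the FRW horizon. There are cosmological
marginal spheres arbitrarily $C^1$-close to $\Sigma$, each lying on an
apparent horizon along which every area element grows but
$\dot S_A+\dot S_m<0$. On these spheres $T_m$, $T_A$ and the ratio in
{\rm(\ref{hot})} are arbitrarily close to their values on $\Sigma$.
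\end{theorem}

Thus the word ``isothermal'' cannot be dropped from Theorem 2, nor
``timelike'' from Theorem 3, however large $T_m/T_A$ is. For a hot fluid these
spheres are strongly curved near $p$. Theorem 4 therefore limits what can be
proved within the fluid description, and says nothing about the microscopic
entropy or about the conjecture of \cite{BE2}.

\paragraph{Conclusion:}
The first law and the generalized second law found in \cite{Akbar} at the FRW
apparent horizon extend to viscous universes with no symmetry. Requiring a
uniform temperature determines one horizon through each cosmological marginal
sphere. On it $dE=-T_AdS_A+WdV$, and the hypothesis of thermal equilibrium is
replaced by the inequality $T_m\ge T_A$, whose constant is optimal. On general
timelike horizons the second law is governed by (\ref{crit}), and on
unrestricted horizons it can fail. Our existence theorem is local in time for
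general data, and covers any compact interval for sufficiently small
deformations of a FRW universe. The behaviour of isothermal horizons over
infinite times, and their continuation through points where $F$ or
$\theta_\ell$ vanishes, remain open.

\end{document}
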